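\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathptmx}

\theoremstyle{plain}
\newtheorem{Theorem}{\sc Theorem}[section]
\newtheorem{Proposition}[Theorem]{\sc Proposition}
\newtheorem{Lemma}[Theorem]{\sc Lemma}
\newtheorem{Corollary}[Theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bb}{{\mathbf b}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Weak positivity and divided powers of vector bundles}
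\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Langer's theorem that tensor products and
symmetric, divided and exterior powers of weakly positive vector bundles
are weakly positive, on any quasi-projective scheme over a noetherian ring.
The required sections are obtained from the homogeneous components of one
explicit determinant. The same argument covers ampleness with respect to
an open subset and bundles associated with polynomial representations.
It uses no invariant-theoretic quotients, no reductivity theorem and no
covering construction.
\end{abstract}

\section*{Introduction}

Weak positivity, due to Viehweg \cite{Vi1}, serves as a substitute for
nefness on schemes that need not be proper. Its behaviour under tensor
operations in characteristic zero is described in \cite[Section~2.3]{Vi2}.
The general case was settled recently by Langer
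\cite[Theorem~0.1]{La-Weak}. The purpose of this paper is to give an
elementary proof of his result.

\begin{Theorem}[Langer]\label{main1}
Let $R$ be a noetherian ring, $X$ a quasi-projective $R$-scheme and
$X_0\subseteq X$ a dense open subset. If vector bundles $\cE$ and $\cF$ on
$X$ are weakly positive over $X_0$, then so are all quotient vector bundles
of $\cE$ and the bundles
\[
\cE\oplus\cF,\qquad \cE\otimes\cF,\qquad
\Sym^n\cE,\qquad \Gamma^n\cE,\qquad {\textstyle\bigwedge^n}\cE
\qquad(n\ge1).
\]
\end{Theorem}

We also obtain the stronger form \cite[Corollary~3.4]{La-Weak}, which
includes polynomial representations and ampleness with respect to $X_0$
(see Corollary~\ref{operations}). The results of \cite{La-Weak} on weakly
flat bundles are not considered here.

Langer's proof has three stages. The first is the corresponding theorem for
ample bundles \cite{La-Ample}, which answers a question of Hartshorne
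\cite{Ha} and extends Barton's theorem \cite{Ba} to non-proper schemes.
It rests on Seshadri's relative geometric invariant theory, power
reductivity of reductive group schemes, and the fundamental theorems of
De Concini and Procesi for the symplectic group. The second stage passes to
ampleness with respect to $X_0$, by extending sections on a space of
homomorphisms \cite[Lemma~3.1]{La-Weak}. The third reaches weak positivity
through Bloch--Gieseker covers and descent
\cite[Lemma~3.2 and Proposition~3.3]{La-Weak}.

We replace all three stages by one inequality. For an ample line bundle $H$
on $X$, put
\[
\tau_H(\cE):=\inf\Bigl\{\frac lm:\ m>0,\ l\in\ZZ,\
\Sym^m\cE\otimes H^l\text{ is globally generated over }X_0\Bigr\}.
\]
This is a real number or $-\infty$. Weak positivity over $X_0$ corresponds
to $\tau_H\le0$, and ampleness with respect to $X_0$ to $\tau_H<0$.

\begin{Theorem}\label{main2}
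For $X$, $X_0$ and $H$ as above, every vector bundle $\cE$ on $X$ and every
$n\ge1$, we have $\tau_H(\Gamma^n\cE)\le n\,\tau_H(\cE)$.
\end{Theorem}

Theorem~\ref{main1} follows, since direct sums and quotients are easy to
treat and $\cE\otimes\cF$ is a direct summand of $\Gamma^2(\cE\oplus\cF)$.

The idea behind Theorem~\ref{main2} is as follows. A point of
$\PP(\Gamma^n\cE)$ is given by a nonzero form $Q$ of degree $n$ on a fiber
of $\cE$. Starting from sections of $\Sym^{ne}\cE\otimes H^l$, we have to
produce a section on $\PP(\Gamma^n\cE)$ that does not vanish at $Q$.
In characteristic zero one can pair the given sections with $Q^e$, using
the bilinear pairing determined by $\langle v^d,g\rangle=g(v)$ for forms
$g$ of degree $d=ne$. This pairing has denominators. But bilinearity is not
needed: any bihomogeneous invariant of positive degree will do, provided
that it is nonzero at $(v^d,g)$ when $g(v)\ne0$.
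Proposition~\ref{invariant} constructs such invariants over $\ZZ$.

That construction is an explicit instance of Haboush's idea of taking a
determinant on the Steinberg module \cite{Hab} (see also \cite{FP} for
$\GL_r$, and \cite{Se} for geometric reductivity over a base).
Lemma~\ref{nondegenerate}, on which it depends, is a form of Steinberg's
irreducibility theorem \cite{St}; compare \cite{Sin}. We prove both
statements directly. The only result quoted from representation theory is
the dimension formula for Schur modules over $\CC$. The pointwise criterion
in Lemma~\ref{criterion} is a version of the comparison of base loci on $X$
and on $\PP(\cE)$ in \cite[Propositions~3.1 and~3.2]{BKKMSU}. The reduction
of tensor products to $\Gamma^2(\cE\oplus\cF)$ parallels the use of
$\bigwedge^2(\cE\oplus\cF)$ in \cite{La-Ample}.

\medskip

Section~1 contains the construction of the invariants. In Section~2 we show
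that positivity can be tested one point of $\PP(\cE)$ at a time.
Theorems~\ref{main2} and~\ref{main1} are proved in Section~3.

\subsection*{Notation}

Vector bundles are locally free sheaves of finite, not necessarily constant,
rank. We write $\PP(\cE)=\operatorname{Proj}\Sym\cE$ and
$\Gamma^n\cE=(\Sym^n(\cE^*))^*$. A \emph{form} is a homogeneous polynomial.

The fiber of $\cE$ at a geometric point $x:\Spec K\to X$ is denoted by
$\cE(x)$. Elements of $\Sym^m\cE(x)$ are forms of degree $m$ on $\cE(x)^*$.
So if $L$ is a line bundle, a section $\sigma$ of $\Sym^m\cE\otimes L$ has a
value $\sigma(z)\in L(x)$ at each $z\in\cE(x)^*$. Note that
$(\Gamma^n\cE)(x)^*$ is the space of forms of degree $n$ on $\cE(x)$.

\section{Preliminaries}

Fix an integer $r\ge1$ and a power $q>1$ of a prime $p$. Put $N=r(r-1)/2$
and $M=q^N$. For an $r\times r$ matrix $Z$ and a nonempty set
$I\subseteq\{1,\dots,r\}$, let $Z_I$ be the minor of $Z$ formed from the
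first $|I|$ rows and the columns in $I$. Set
\[
D_k(Z):=Z_{\{1,\dots,k\}},\qquad
\Delta(Z):=\bigl(D_1(Z)\cdots D_r(Z)\bigr)^{q-1}.
\]

Let $S$ and $T$ be $r\times r$ matrices of indeterminates. Let
$\Lambda\subset\ZZ[S]$ be the subgroup generated by those products of minors
$S_I$ that have exactly $q-1$ factors of each size $1,\dots,r$.
We use the following classical fact. If $\lambda$ is a partition with at
most $r$ parts, then the products of minors $S_I$ whose sizes are the column
lengths of $\lambda$ span over $\CC$ the Schur module $S_\lambda\CC^r$,
of dimension
\[
\prod_{1\le i<j\le r}\frac{\lambda_i-\lambda_j+j-i}{j-i}
\]
(see \cite[Section~8.1]{Fu} and \cite[Theorem~6.3]{FH}). In our case
$\lambda_i=(q-1)(r+1-i)$, and every factor equals $q$. Thus $\Lambda$ is a
free abelian group of rank $M$.

Choose a basis of $\Lambda$ and write it as a row
$\ba(S)=(a_1(S),\dots,a_M(S))$. Let $\bb(T)$ be the column with entries
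$a_i(T^{\top})$. The Cauchy--Binet formula
\begin{equation}\label{CB}
D_k(ST)=\sum_{|I|=k}S_I\,(T^{\top})_I
\end{equation}
shows that
\begin{equation}\label{def-C}
\Delta(ST)=\ba(S)\,C\,\bb(T)
\end{equation}
for a unique $M\times M$ integer matrix $C$.

\begin{Lemma}\label{nondegenerate}
The integer $\det C$ is not divisible by $p$, and the polynomials
$a_1,\dots,a_M$ are linearly independent modulo $p$.
\end{Lemma}

\begin{proof}
Let $U\subset\GL_r(\FF_q)$ be the group of upper unitriangular matrices.
It has order $M$. Let $P$ be the square matrix over $\FF_q$ with rows
$\ba(u)$, $u\in U$. Both assertions follow if $PC$ is invertible.
By \eqref{def-C}, a linear relation among the rows of $PC$ belongs to the
vector space
\[
\Bigl\{c:U\to\FF_q\ :\ \sum_{u\in U}c(u)\Delta(uT)=0\text{ in }\FF_q[T]\Bigr\}.
\]
Substituting $u'T$ for $T$, with $u'\in U$, shows that this space is stable
under right translation by $U$. A $p$-group acting linearly on a nonzero
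finite $\FF_q$-vector space fixes a nonzero vector. So if the space is
nonzero, it contains the constant function $1$. It is therefore enough to
prove that
\begin{equation}\label{sum}
\sum_{u\in U}\Delta(uw)\ne0,
\end{equation}
where $w$ is the antidiagonal permutation matrix.

Regard $\Delta(uw)$ as a polynomial in the $N$ variables $u_{ij}$, $i<j$.
Order the monomials first by degree and then lexicographically, with
\[
u_{12}>u_{13}>\dots>u_{1r}>u_{23}>\dots>u_{r-1,r}.
\]
Up to sign, $D_k(uw)$ is the minor of $u$ formed from the first $k$ rows and
the last $k$ columns. It equals $\pm1$ for $k=r$. For $k<r$ its leading term
is the diagonal term $\pm\prod_{i=1}^k u_{i,i+r-k}$. Each variable occurs
in exactly one of these terms, so the leading term of $\Delta(uw)$ is
$\pm\prod_{i<j}u_{ij}^{q-1}$. Every other monomial of $\Delta(uw)$ has degree
at most $N(q-1)$, and hence has an exponent smaller than $q-1$.
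The sum $\sum_{y\in\FF_q}y^e$ equals $0$ for $0\le e<q-1$ and $-1$ for
$e=q-1$. Thus only the leading term contributes to \eqref{sum}, and the sum
is $\pm1$.
\end{proof}

Let $\xi$ be a row and $\eta$ a column of $r$ variables. Let $f(\xi)$ and
$g(\eta)$ be forms of degree $d\ge1$. A matrix $\gamma\in\GL_r$ acts on them
by
\[
(\gamma f)(\xi)=f(\xi\gamma),\qquad (\gamma g)(\eta)=g(\gamma^{-1}\eta).
\]
In other words, $f$ lies in the $d$-th symmetric power of the standard
representation, and $g$ in that of its dual. The $d$-th power of a column
vector $v$ is the form $v^d(\xi)=(\xi v)^d$.

\begin{Proposition}\label{invariant}
Given $r,d\ge1$ and a prime $p$, there are polynomials
$\delta_1,\dots,\delta_M$ over $\ZZ$ in the coefficients of $f$ and $g$ with
the following properties:
\begin{enumerate}
\item $\delta_j$ is homogeneous of degree $j$ in $f$ and of degree $j$ in $g$.
\item $\delta_j(\gamma f,\gamma g)=\delta_j(f,g)$ for all $f$, $g$ and
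$\gamma\in\GL_r$ over any commutative ring.
\item Let $K$ be a field of characteristic $0$ or $p$. If $v\in K^r$ and $g$
is a form of degree $d$ over $K$ with $g(v)\ne0$, then $\delta_j(v^d,g)\ne0$
for some $j$.
\end{enumerate}
\end{Proposition}

\begin{proof}
In the construction above take $q>d$. Let $\xi$ be the first row of $S$ and
$\eta$ the first column of $T$, so that $D_1(ST)=\xi\eta$. Replacing the
factor $(\xi\eta)^d$ of $\Delta(ST)$ by $f(\xi)g(\eta)$, we obtain
\[
\Phi_{f,g}(S,T):=f(\xi)\,g(\eta)\,(\xi\eta)^{q-1-d}
\prod_{k=2}^rD_k(ST)^{q-1}.
\]
The entries of $\xi$ and $\eta$ are the minors $S_I$ and $(T^\top)_I$ with
$|I|=1$. So \eqref{CB} gives
\[
\Phi_{f,g}(S,T)=\ba(S)\,B(f,g)\,\bb(T)
\]
for a unique matrix $B(f,g)$, whose entries are bilinear in $f$ and $g$ with
integer coefficients. Define the polynomials $\delta_j$, of bidegree $(j,j)$,
by
\begin{equation}\label{det}
\det\bigl(C-B(f,g)\bigr)=\det C+\delta_1(f,g)+\dots+\delta_M(f,g).
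\end{equation}
Then (1) holds.

Assertion (2) is an identity between polynomials over $\ZZ$ in
$(\det\gamma)^{-1}$ and the coefficients of $f$, $g$ and $\gamma$. Hence it
suffices to check it over $\CC$. By the Cauchy--Binet formula there are
matrices $G$ and $G'$, depending on $\gamma$, with $\ba(S\gamma)=\ba(S)G$
and $\bb(\gamma^{-1}T)=G'\bb(T)$. The substitution
$(S,T)\mapsto(S\gamma,\gamma^{-1}T)$ preserves $ST$ and takes $\Phi_{f,g}$ to
$\Phi_{\gamma f,\gamma g}$. Therefore
\[
C=GCG',\qquad B(\gamma f,\gamma g)=G\,B(f,g)\,G'.
\]
As $\det C\ne0$, the first equality gives $\det G\det G'=1$. So the left side
of \eqref{det} is invariant, and so are its bihomogeneous components.

To prove (3), rescale $g$ so that $g(v)=1$, and choose $T_0\in\GL_r(K)$ with
first column $v$. Then $\Phi_{v^d,g}(S,T_0)=\Delta(ST_0)$, that is,
\[
\ba(S)\,\bigl(C-B(v^d,g)\bigr)\,\bb(T_0)=0\quad\text{in }K[S].
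\]
By Lemma~\ref{nondegenerate}, the $a_i$ are linearly independent over $K$,
so the matrix $C-B(v^d,g)$ annihilates $\bb(T_0)$. This vector is nonzero,
because $\ba(T_0^{-1})\,C\,\bb(T_0)=1$ by \eqref{def-C}. Thus the left side
of \eqref{det} vanishes at $(v^d,g)$. Since $\det C\ne0$ in $K$, some
$\delta_j(v^d,g)$ is nonzero.
\end{proof}

\section{Weakly positive vector bundles}

From now on $R$ is a noetherian ring, $X$ is a quasi-projective $R$-scheme
and $X_0\subseteq X$ is a dense open subset. We use Viehweg's definitions,
in the form adopted in \cite[Section~2]{La-Weak}.

\begin{Definition}
A vector bundle $\cE$ on $X$ is
\begin{enumerate}
\item \emph{globally generated over $X_0$} if the sections in $H^0(X,\cE)$
generate $\cE|_{X_0}$;
\item \emph{weakly positive over $X_0$} if, given an ample line bundle $H$
and an integer $a>0$, one can find $b>0$ such that
$\Sym^{ab}\cE\otimes H^b$ is globally generated over $X_0$;
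\item \emph{ample with respect to $X_0$} if $\Sym^d\cE\otimes A^{-1}$ is
globally generated over $X_0$ for some $d>0$ and some ample line bundle $A$.
\end{enumerate}
\end{Definition}

\begin{Lemma}\label{criterion}
Let $\cE$ be a vector bundle and $H$ an ample line bundle on $X$. For a real
number $t$, the following are equivalent:
\begin{enumerate}
\item $\tau_H(\cE)<t$.
\item For every geometric point $x$ of $X_0$ and every nonzero
$z\in\cE(x)^*$, there are integers $m>0$ and $l<tm$ and a section
$\sigma\in H^0(X,\Sym^m\cE\otimes H^l)$ with $\sigma(z)\ne0$.
\item For all sufficiently large $m$ and all integers $l\ge tm-1$, the
bundle $\Sym^m\cE\otimes H^l$ is globally generated over $X_0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Evaluation at a nonzero $z$ is a nonzero linear functional on
$\Sym^m\cE(x)$, so (1) implies (2). Taking $tm-1\le l<tm$ shows that (3)
implies (1).

Assume (2). As $\PP(\cE|_{X_0})$ is quasi-compact, there are finitely many
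sections $\sigma_i\in H^0(X,\Sym^{m_i}\cE\otimes H^{l_i})$, with $m_i>0$ and
$l_i<tm_i$, that have no common zero on it. Choose $t'<t$ such that
$l_i\le t'm_i$ for all $i$.

Cover $X_0$ by finitely many affine open sets on which $\cE$ and $H$ are
trivial. On each of them $\Sym\cE$ is a polynomial ring, and the ideal
generated by the $\sigma_i$ contains a power of every variable. Hence there
is an $m_0\ge0$ such that these ideals contain all forms of degree greater
than $m_0$. By induction on $m$, multiplication by the monomials
$\prod_i\sigma_i^{\alpha_i}$ gives a map
\[
\bigoplus_\alpha
\Sym^{m-\sum\alpha_im_i}\cE\otimes H^{l-\sum\alpha_il_i}
\longrightarrow\Sym^m\cE\otimes H^l
\]
that is surjective over $X_0$. Here $\alpha$ runs over the tuples of
nonnegative integers with $0\le m-\sum\alpha_im_i\le m_0$.
If $l\ge tm-1$, then
\[
l-\sum\alpha_il_i\ \ge\ tm-1-t'\sum\alpha_im_i\ \ge\ (t-t')m-|t'|m_0-1,
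\]
and the right side tends to infinity with $m$. The source involves only the
symmetric powers of degree at most $m_0$, and $H$ is ample. So the source is
globally generated on $X$ for large $m$, which proves (3).
\end{proof}

\begin{Corollary}\label{sign}
A vector bundle $\cE$ is weakly positive over $X_0$ if and only if
$\tau_H(\cE)\le0$ for every ample $H$. It is ample with respect to $X_0$ if
and only if $\tau_H(\cE)<0$ for every ample $H$.
\end{Corollary}

\begin{proof}
Weak positivity gives $\tau_H(\cE)\le1/a$ for all $a>0$. For the converse,
apply Lemma~\ref{criterion}(3) with $t=1/a$, $m=ab$ and $l=b\gg0$.

Suppose that $\Sym^d\cE\otimes A^{-1}$ is globally generated over $X_0$, with
$A$ ample. Choose $c>0$ such that $A^c\otimes H^{-1}$ is globally generated.
Then $\Sym^{cd}\cE\otimes H^{-1}$ is a quotient of
$(\Sym^d\cE\otimes A^{-1})^{\otimes c}\otimes(A^c\otimes H^{-1})$, so
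$\tau_H(\cE)<0$. For the converse, apply Lemma~\ref{criterion}(3) with $t=0$
and $l=-1$.
\end{proof}

\section{Tensor operations on weakly positive vector bundles}

In this section $H$ is an arbitrary ample line bundle on $X$, and we write
$\tau=\tau_H$.

\begin{Lemma}\label{sums}
If $\cF$ is a quotient vector bundle of $\cE$, then $\tau(\cF)\le\tau(\cE)$.
For any vector bundles $\cE_1$ and $\cE_2$, we have
$\tau(\cE_1\oplus\cE_2)\le\max\{\tau(\cE_1),\tau(\cE_2)\}$.
\end{Lemma}

\begin{proof}
The first assertion holds because $\Sym^m\cF$ is a quotient of $\Sym^m\cE$.
For the second, take $t>\max\{\tau(\cE_1),\tau(\cE_2)\}$. Let $x$ be a
geometric point of $X_0$ and let $z=(z_1,z_2)\in\cE_1(x)^*\oplus\cE_2(x)^*$
be nonzero, say $z_1\ne0$. Lemma~\ref{criterion} gives a section $\sigma$ of
$\Sym^m\cE_1\otimes H^l$ with $m>0$, $l<tm$ and $\sigma(z_1)\ne0$. Its image
in $\Sym^m(\cE_1\oplus\cE_2)\otimes H^l$ has the value $\sigma(z_1)$ at $z$.
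By the same lemma, $\tau(\cE_1\oplus\cE_2)<t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Let $t>\tau(\cE)$. By Lemma~\ref{criterion}(3), there are a positive multiple
$d=ne$ of $n$ and an integer $l<td$ such that $\Sym^d\cE\otimes H^l$ is
generated over $X_0$ by global sections $s_1,\dots,s_\nu$. We verify
condition (2) of that lemma for the bundle $\Gamma^n\cE$ and the number $nt$.

Let $x:\Spec K\to X_0$ be a geometric point and let $Q_0$ be a nonzero form
of degree $n$ on $\cE(x)$. Put $r=\dim\cE(x)\ge1$. The locus where $\cE$ has
rank $r$ is open and closed, and sections on it extend by zero to $X$.
So we may assume that $\cE$ has constant rank $r$. Let $p$ be the
characteristic of $K$ if it is positive, and any prime otherwise. Let
$\delta_1,\dots,\delta_M$ be the polynomials of Proposition~\ref{invariant}
for $r$, $d$ and $p$.

On an affine open subset of $X$, choose a frame of $\cE$ and a generator
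$\ell$ of $H^l$. Write $s_i=f_i\otimes\ell$, where the $f_i(\xi)$ are forms
of degree $d$. The frame identifies $\Sym(\Gamma^n\cE)$ with the polynomial
algebra in the coefficients of the generic form $Q(\eta)$ of degree $n$.
For indeterminates $y_1,\dots,y_\nu$, expand
\begin{equation}\label{sections}
\delta_j\Bigl(\sum_iy_if_i,\ Q^e\Bigr)\otimes\ell^{j}
=\sum_{|\alpha|=j}y^\alpha\,\sigma_{j,\alpha}.
\end{equation}
By Proposition~\ref{invariant}(1), the left side has degree $je$ in the
coefficients of $Q$ and does not depend on $\ell$. A change of frame replaces
$f_i$ and $Q$ by $\gamma f_i$ and $\gamma Q$ for an invertible matrix
$\gamma$. So by Proposition~\ref{invariant}(2), the left side does not depend
on the frame either. Hence the coefficients in \eqref{sections} glue to
sections
\[
\sigma_{j,\alpha}\in H^0\bigl(X,\Sym^{je}(\Gamma^n\cE)\otimes H^{jl}\bigr),
\qquad\text{with}\quad jl<jtd=(nt)(je).
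\]

Since $K$ is infinite, there is a vector $v\in\cE(x)$ with $Q_0(v)\ne0$.
Use a trivialization around $x$. The $f_i(x)$ span $\Sym^d\cE(x)$, so
$v^d=\sum c_if_i(x)$ for some $c_i\in K$. Evaluating \eqref{sections} at $x$,
with $y_i=c_i$ and $Q=Q_0$, gives
\[
\sum_{|\alpha|=j}c^\alpha\,\sigma_{j,\alpha}(Q_0)
=\delta_j(v^d,Q_0^e)\,\ell(x)^j.
\]
By Proposition~\ref{invariant}(3), this is nonzero for some $j$. Thus some
$\sigma_{j,\alpha}(Q_0)$ is nonzero. Lemma~\ref{criterion} now gives
$\tau(\Gamma^n\cE)<nt$. As $t>\tau(\cE)$ was arbitrary, the theorem follows.
\end{proof}

The next corollary contains Theorem~\ref{main1}.

\begin{Corollary}\label{operations}
Let $\mathcal P$ be either the class of vector bundles on $X$ that are weakly
positive over $X_0$, or the class of those that are ample with respect to
$X_0$. Let $\cE,\cF\in\mathcal P$.
\begin{enumerate}
\item The class $\mathcal P$ contains every quotient vector bundle of $\cE$,
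the bundles $\cE\oplus\cF$ and $\cE\otimes\cF$, and the bundles $\Sym^n\cE$,
$\Gamma^n\cE$ and $\bigwedge^n\cE$ for $n\ge1$.
\item Suppose that $\cE$ has constant rank $r$. If $W$ is a finite locally
free polynomial $\GL_{r,R}$-module whose component of degree zero vanishes,
then the associated bundle $\cE(W)$ belongs to $\mathcal P$.
\end{enumerate}
\end{Corollary}

\begin{proof}
By Corollary~\ref{sign}, Lemma~\ref{sums} and Theorem~\ref{main2}, the class
$\mathcal P$ is closed under quotients, finite direct sums and positive
divided powers. The decomposition
\[
\Gamma^2(\cE\oplus\cF)\simeq\Gamma^2\cE\oplus(\cE\otimes\cF)\oplus\Gamma^2\cF
\]
shows that it is closed under tensor products. As $\Sym^n\cE$ and
$\bigwedge^n\cE$ are quotients of $\cE^{\otimes n}$, this proves (1).

For (2) we use the standard presentation of a polynomial module by divided
powers. Since $W$ is the direct sum of its homogeneous components, we may
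assume that it is homogeneous of degree $n\ge1$. The action $\rho(h)$ of a
matrix $h$ on $W$ is then a form of degree $n$ in the entries of $h$, with
coefficients in $\End_R(W)$. Equivalently, it is a linear map
\[
\mu:\Gamma^n(\Mat_r(R))\otimes_RW\longrightarrow W,\qquad
\mu(h^{[n]}\otimes w)=\rho(h)w.
\]
Here $h^{[n]}$ denotes evaluation of forms at $h$, and the formula holds over
every $R$-algebra. Taking $h$ to be the identity shows that $\mu$ is
surjective. Let $\GL_r$ act on the source by left multiplication on
$\Mat_r(R)$ and trivially on $W$. The identity
$\rho(\gamma h)=\rho(\gamma)\rho(h)$, for a generic matrix $h$, says that
$\mu$ is equivariant. Passing to associated bundles, we obtain a surjection
\[
\Gamma^n(\cE^{\oplus r})\otimes_RW\longrightarrow\cE(W).
\]
As $W$ is a finitely generated $R$-module, $\cE(W)$ is a quotient of a finite
direct sum of copies of $\Gamma^n(\cE^{\oplus r})$. So (2) follows from (1).
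\end{proof}

\begin{Remark}
For $X_0=X$, ampleness with respect to $X_0$ is ordinary ampleness. Thus
Corollary~\ref{operations} also reproves the theorems of \cite{La-Ample} on
tensor products and polynomial representations of ample bundles, for
quasi-projective schemes over a noetherian ring.
\end{Remark}

\end{document}
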